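\documentclass[12pt]{article}

\usepackage{indentfirst}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}[prop]{Definition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\numberwithin{equation}{section}

\newcommand{\oU}{\overline{U}}
\newcommand{\ocU}{\overline{\mathcal{U}}}
\newcommand{\oX}{\overline{X}}
\newcommand{\oP}{\overline{\mathbb{P}}}
\newcommand{\oE}{\overline{\mathbb{E}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\noindent
{\Large\bf Natural extensions of Markov processes by exponential time shifts}\\[5mm]

\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\bf Abstract.}
Let $X$ be a right Markov process on a subset $M$ of a Lusin space $E$. Beznea, C\^{i}mpean and R\"ockner characterized the resolvents of its natural extensions, that is, of the right processes on $E$ which agree with $X$ on $M$ and never visit $E\setminus M$ at a positive time. We give a short probabilistic proof of their theorem under the same hypotheses. The resolvent equation allows us to couple countably many copies of $X$ so that each one is a time shift of the next. These copies are pieces of a single path, and this path is the required process started from the new point. The proof needs no saturation of the state space, Ray cones, excessive measures or entrance laws.

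\section{Introduction and the main results}

A Markov process obtained from a singular SDE or from a Dirichlet form is often available only on a subset $M$ of the intended state space $E$, although its resolvent makes sense at every point of $E$. One would then like to start the process from the remaining points too, so that it moves into $M$ at once. Beznea, C\^{i}mpean and R\"ockner \cite{BeCiRo20} call this a natural extension. Their general theorem (Theorem 1.10 in Subsection 1.2 of the arXiv version) gives a necessary and sufficient condition for its existence, and it is the basis of their applications to SDEs on Hilbert spaces and to Dirichlet forms. Our aim is to prove this theorem by elementary means. We do not revisit the applications.

The proof in \cite{BeCiRo20} embeds $E$ into the saturation of $M$, a space of extremal excessive measures. The embedding uses the energy functional, a result of Steffens \cite{St89} on potentials, and Ray cones. The process itself is supplied by a theorem from \cite{BeBo04}, \cite{BeBoRo06} and \cite{BeRo11}, which says that the saturation carries a right process for which the added points are polar. The saturation remains the tool for such existence questions in later work, e.g. \cite{BeCiRo22} and \cite{BeCiRo24}, and we know of no proof that avoids it. Closely related classical theories are those of the Ray space and the entrance space (\cite{Dy71}, \cite{GeSh75}, \cite{Sh88}), and the construction of path measures from entrance laws in \cite{GeGl87}.

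We use none of these results. The tools are the simple Markov property, Kolmogorov's extension theorem, supermartingale convergence, uniqueness of Laplace transforms, and two textbook facts on Borel sets.

Several ingredients have a history. The splitting of an exponential time in Subsection 2.2 is the one behind the autoregressive sequences of Gaver and Lewis \cite{GaLe80}. Describing a process through its pieces after earlier and earlier random times is in the spirit of Hunt's approximate Markov chains \cite{Hu60}. Topologizing the state space by potentials, and excluding branching by means of a min-stable cone, are familiar from the theory of Ray processes and are also done in \cite{BeRo11} and \cite{BeCiRo20}. The contribution of this note is the coupling in Proposition \ref{glue} and the direct proof built on it.

Subsection 1.1 states the results and Subsection 1.2 explains the idea. The proofs are in Section 2. The Appendix fixes the terminology on right processes and collects the standard facts that we need.

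\subsection{The extension theorem}

Let $(E,\B)$ be a Lusin measurable space and $M\in\B$. We write $b\B$ (resp. $bp\B$) for the bounded (resp. bounded and non-negative) measurable functions on $E$. We are given a right process $X$ on $M$, with laws $(\mathbb{P}^x)_{x\in M}$ and resolvent $\mathcal{U}=(U_\alpha)_{\alpha>0}$. As in \cite{BeCiRo20}, its lifetime is taken to be infinite; Corollary \ref{coro} removes this restriction. The two definitions and the condition below come from that paper.

\begin{defi}\label{natural}
A right process $\oX$ on $E$, with laws $(\oP^x)_{x\in E}$, is a natural extension of $X$ if
\begin{enumerate}[(i)]
\item for $x\in M$, the law of $\oX$ under $\oP^x$ is that of $X$ under $\mathbb{P}^x$;
\item $E\setminus M$ is polar: $\oP^x(\oX(t)\in M \mbox{ for all } t>0)=1$ for every $x\in E$.
\end{enumerate}
\end{defi}

\begin{defi}\label{ext}
An extension of $\mathcal{U}$ is a sub-Markovian resolvent of kernels $\ocU=(\oU_\alpha)_{\alpha>0}$ on $E$ such that each measure $\oU_\alpha(x,\cdot)$, $x\in E$, is carried by $M$, and equals $U_\alpha(x,\cdot)$ when $x\in M$.
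\end{defi}

\noindent
{\bf (H)} Some convex cone $\C\subset bp\B$, stable under minima, satisfies:
\begin{enumerate}[(i)]
\item $1\in\C$ and $\sigma(\C)=\B$;
\item $\oU_\beta(\C)\subset\C$ for some $\beta>0$;
\item $\alpha\oU_\alpha f(x)\to f(x)$ as $\alpha\to\infty$, for all $f\in\C$ and $x\in E$.
\end{enumerate}

\begin{thm}[\cite{BeCiRo20}]\label{main}
An extension $\ocU$ of $\mathcal{U}$ is the resolvent of a natural extension of $X$ if and only if it satisfies {\rm (H)}.
\end{thm}

\begin{coro}\label{coro}
\begin{enumerate}[(i)]
\item The laws of the natural extension are determined by $\ocU$.
\item Theorem \ref{main} also holds if the lifetime of $X$ may be finite. In that case (ii) of Definition \ref{natural} refers to the times before death.
\end{enumerate}
\end{coro}

\begin{rem}
Uniqueness has to be understood for a fixed $\ocU$. Let $X$ be the uniform motion to the right on two disjoint copies of $(0,\infty)$, and add one point. This point can serve as the origin of either half-line, which gives two different natural extensions.
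\end{rem}

\subsection{The idea of the construction}

Fix $x\in E$ and put
\begin{equation}\label{mun}
\mu_n:=2^n\,\oU_{2^n}(x,\cdot),\qquad n\geq 0 .
\end{equation}
Suppose that $\oX$ exists, and start it at $x$. After an independent exponential time of rate $2^n$ it is a copy of $X$ with initial law $\mu_n$, so its law from then on is known in advance. We reverse this observation. The resolvent equation shows that the $n$-th copy can be realized as a time shift of the $(n+1)$-th one. The shifts are summable, so the copies fit together into one path on $(0,\infty)$. This path lies in $M$ by construction, which settles polarity, and it inherits the Markov property from the copies. Condition (H) then makes it converge to $x$ at time $0$.

\section{Proofs of the results from Section 1}

Unless stated otherwise, ``excessive'' refers to $\ocU$. We use the resolvent equation in the two forms
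\begin{equation}\label{res}
\oU_\alpha=\oU_\gamma+(\gamma-\alpha)\oU_\gamma\oU_\alpha=\oU_\gamma+(\gamma-\alpha)\oU_\alpha\oU_\gamma,\qquad \alpha,\gamma>0.
\end{equation}
It implies that, for $f\in b\B$,
\begin{equation}\label{lim}
\lim_{\gamma\to\infty}\gamma\oU_\gamma\oU_\alpha f=\oU_\alpha f .
\end{equation}
In Subsections 2.1 and 2.2 we assume (H), and $\beta$ is the number in (H)(ii).

\subsection{Consequences of condition (H)}

\begin{lem}\label{H}
\begin{enumerate}[(i)]
\item $\alpha\oU_\alpha1=1$ on $E$ for all $\alpha>0$.
\item Some sequence of $\beta$-excessive functions $u_k:E\to[0,1]$ separates the points of $E$.
\item If $v=\oU_\alpha f$ with $\alpha>0$ and $f\in b\B$, then for every $x\in E$
$$
\lim_{\gamma\to\infty}\gamma\oU_\gamma\big(|v-v(x)|\big)(x)=0 .
$$
\end{enumerate}
\end{lem}

\begin{proof}
(i) The measure $\oU_\gamma(x,\cdot)$ is carried by $M$, where $\oU_\alpha1=1/\alpha$. So \eqref{res} gives $\alpha\oU_\alpha1=\gamma\oU_\gamma1$, and the right side tends to $1$ as $\gamma\to\infty$, because $1\in\C$.

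(ii) Let $(A_k)$ be a countable algebra generating $\B$, and set $u_k:=\beta\oU_\beta1_{A_k}$. If $u_k(x)=u_k(y)$ for all $k$, then $\oU_\beta(x,\cdot)=\oU_\beta(y,\cdot)$. By \eqref{res}, the same holds with any $\alpha$ in place of $\beta$. Hence $f(x)=f(y)$ for all $f\in\C$, by (H)(iii), and $x=y$ by (H)(i).

(iii) Let $g\in\C$ and $c:=g(x)$. Since $|g-c|=g+c-2(g\wedge c)$ and $g\wedge c\in\C$, (H)(iii) gives $\gamma\oU_\gamma(|g-c|)(x)\to c+c-2c=0$. By (H)(ii), the seminorm
$$
N(f):=\limsup_{\gamma\to\infty}\gamma\oU_\gamma\big(|\oU_\beta f-\oU_\beta f(x)|\big)(x),\qquad f\in b\B,
$$
therefore vanishes on $\C-\C$. By \eqref{lim}, $N(f)\leq2\,\oU_\beta|f|(x)$. Now $\C-\C$ is a vector lattice which contains $1$ and generates $\B$, so it is dense in $L^1(\oU_\beta(x,\cdot))$, by (F3) of the Appendix. Thus $N=0$. This suffices, because $\oU_\alpha f=\oU_\beta\big(f+(\beta-\alpha)\oU_\alpha f\big)$.
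\end{proof}

\noindent
{\bf The path space.}
By (F1), the map $(u_k)_k$ identifies $(E,\B)$ with a Borel subset of $K:=[0,1]^{\mathbb{N}}$. From now on $E$ carries the induced topology $\tau$. It is generated by excessive functions, so it is natural for $\ocU$.

Let $W$ be the set of right continuous paths $w:[0,\infty)\to E$ with $w(t)\in M$ for all $t>0$, endowed with the $\sigma$-algebra generated by the coordinates. The map $(t,w)\mapsto w(t)$ is measurable, and the shifts map $W$ into itself. For a measurable $u:E\to[0,\infty]$, let $W_u$ be the set of $w\in W$ for which $u\circ w$ is right continuous. By Lemma \ref{path}, $W$ and $W_u$ are universally measurable subsets of $K^{\mathbb{Q}_+}$.

If $u$ is $\alpha$-excessive for $\ocU$, then $u|_M$ is $\alpha$-excessive for $\mathcal{U}$, so $u(X)$ is a.s. right continuous. This applies in particular to the $u_k$. Consequently $X$, started with any initial law $\mu$ on $M$, has a law $\lambda_\mu$ on $W$, and
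\begin{equation}\label{Wu}
\lambda_\mu(W_u)=1\quad\mbox{for every $\alpha>0$ and every $\alpha$-excessive $u$.}
\end{equation}

\subsection{Gluing shifted copies of $X$}

Fix $x\in E$. By Lemma \ref{H}(i), the measures $\mu_n$ in \eqref{mun} are probabilities on $M$.

\begin{prop}\label{glue}
On some probability space there are a right continuous $M$-valued process $(Y(t))_{t>0}$ and strictly positive random times $T_n\downarrow0$ such that $Y(T_n+\cdot)$ has law $\lambda_{\mu_n}$ for every $n\geq0$.
\end{prop}

\begin{proof}
Taking $\alpha=2^n$ and $\gamma=2^{n+1}$ in \eqref{res}, we get
\begin{equation}\label{half}
\mu_n=\tfrac12\,\mu_{n+1}+\tfrac12\,\mu_{n+1}\circ(2^nU_{2^n}).
\end{equation}
Let $S_0,S_1,\dots$ be independent, where $S_n$ is $0$ with probability $1/2$ and is otherwise exponential with rate $2^n$. If a path $Z$ has law $\lambda_{\mu_{n+1}}$ and is independent of $S_n$, then \eqref{half} says that $Z(S_n)$ has law $\mu_n$. By the simple Markov property, $Z(S_n+\cdot)$ then has law $\lambda_{\mu_n}$.

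For $m\geq1$, take $Y_m$ with law $\lambda_{\mu_m}$, independent of $S_0,\dots,S_{m-1}$, and define successively
\begin{equation}\label{shift}
Y_n:=Y_{n+1}(S_n+\cdot)
\end{equation}
for $n=m-1,\dots,0$. Then $Y_{m-1}$ has law $\lambda_{\mu_{m-1}}$ and is independent of $S_0,\dots,S_{m-2}$. Hence the laws of $(Y_0,S_0,\dots,Y_{m-1},S_{m-1},Y_m)$, $m\geq1$, are consistent. Apply Kolmogorov's theorem, regarding the $Y_n$ as elements of the compact metrizable space $K^{\mathbb{Q}_+}$. After discarding a null set, we obtain an infinite sequence $(Y_n,S_n)_{n\geq0}$ in which the $S_n$ are as above, $Y_n\in W$ has law $\lambda_{\mu_n}$, and \eqref{shift} holds for all $n$.

Put $T_n:=\sum_{k\geq n}S_k$. Then $\E T_n=2^{-n}$, and a.s. infinitely many $S_k$ are non-zero. Discarding another null set, we have $0<T_n<\infty$ and $T_n\downarrow0$. Define
$$
Y(t):=Y_n(t-T_n)\qquad\mbox{for } t\geq T_n .
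$$
By \eqref{shift}, $Y_n(t-T_n)=Y_{n+1}(t-T_{n+1})$ for such $t$, so $Y$ is well defined on $(0,\infty)$. Choosing $n$ with $T_n<t$, we see that $Y(t)\in M$ and that $Y$ is right continuous at $t$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\noindent
{\bf Necessity.}
Let $\oX$ be a right process with resolvent $\ocU$. Let $\C$ consist of all $f\in bp\B$ such that, for every $x\in E$, $f(\oX(t))\to f(x)$ $\oP^x$-a.s. as $t\downarrow0$. This is a min-stable convex cone. It contains the functions in $bp\B$ which are continuous for the topology in (R3) of Definition \ref{right}, whence (H)(i). By (R2) it contains $\oU_\beta(bp\B)$ for every $\beta>0$, whence (H)(ii). Dominated convergence gives (H)(iii).

\vspace{0.2cm}
\noindent
{\bf Sufficiency.}
Assume (H), fix $x\in E$, and take $Y$ and $(T_n)$ from Proposition \ref{glue}. Set $Y(0):=x$ and $\mathcal{G}_t:=\sigma(Y(s):s\leq t)$. Since $T_n\downarrow0$, \eqref{Wu} shows that for every $\alpha$-excessive $u$
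\begin{equation}\label{rc}
u(Y)\mbox{ is a.s. right continuous on }(0,\infty).
\end{equation}

\noindent
{\it Step 1: for $\alpha>0$, $f\in bp\B$ and $t\geq0$,}
\begin{equation}\label{markov}
\E\Big[\int_0^\infty e^{-\alpha s}f(Y(t+s))\,ds\;\Big|\;\mathcal{G}_t\Big]=\oU_\alpha f(Y(t)).
\end{equation}
Denote the integral by $I(t)$ and put $v:=\oU_\alpha f$. The process $I$ is bounded and continuous on $[0,\infty)$. Let $0<t_1,\dots,t_m\leq t$ and $g_1,\dots,g_m\in C_b(E)$. Since $Y(T_n+\cdot)$ is a copy of $X$, the simple Markov property gives
$$
\E\Big[I(T_n+t)\prod_ig_i(Y(T_n+t_i))\Big]=\E\Big[v(Y(T_n+t))\prod_ig_i(Y(T_n+t_i))\Big].
$$
Let $n\to\infty$. By the right continuity of $Y$ and $v(Y)$ on $(0,\infty)$, the same identity holds with $0$ in place of $T_n$. As $Y(0)$ is constant, this proves \eqref{markov} for $t>0$. For $t=0$, \eqref{lim} gives $\E I(0)=\lim_n\E I(T_n)=\lim_n\mu_n(v)=v(x)$.

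\vspace{0.2cm}
\noindent
{\it Step 2: if $u$ is $\alpha$-excessive, then $u(Y(t))\to u(x)$ a.s. as $t\downarrow0$.}

Choose $v_k=\oU_\alpha f_k\uparrow u$ with $f_k\in bp\B$, as in \eqref{hunt}. By \eqref{markov},
$$
e^{-\alpha t}v_k(Y(t))=\E\Big[\int_t^\infty e^{-\alpha s}f_k(Y(s))\,ds\;\Big|\;\mathcal{G}_t\Big],\qquad t\geq0,
$$
is a supermartingale. By monotone convergence, $e^{-\alpha t}u(Y(t))$ is a supermartingale with values in $[0,\infty]$. Its truncations at integer levels are bounded supermartingales, right continuous on $(0,\infty)$ by \eqref{rc}, so they converge a.s. as $t\downarrow0$. Hence $L:=\lim_{t\downarrow0}u(Y(t))$ exists a.s. in $[0,\infty]$, and $\E L\leq u(x)$ by Fatou's lemma.

On the other hand, $Y(T_n)$ has law $\mu_n$, so Lemma \ref{H}(iii) says that $v_k(Y(T_n))\to v_k(x)$ in $L^1$ as $n\to\infty$. Since $u\geq v_k$, it follows that $L=\lim_nu(Y(T_n))\geq v_k(x)$ a.s. Thus $L\geq u(x)$ a.s. Together with $\E L\leq u(x)$, this gives $L=u(x)$ a.s., whether or not $u(x)$ is finite.

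\vspace{0.2cm}
\noindent
{\it Step 3: the process $\oX$.}

Step 2, applied to the $u_k$, shows that $Y\in W$ a.s. Let $\oP^x$ be the law of $Y$ on $W$. Let $\oX$ be the coordinate process on $W$, with the usual shifts and with natural filtration $(\mathcal{F}^0_t)$. Under $\oP^x$ it starts at $x$ and satisfies \eqref{markov}; the case $t=0$ says that its resolvent is $\ocU$. By \eqref{rc} and Step 2, $\oP^x(W_u)=1$ for every $\alpha$-excessive $u$, which is (R2). Property (R3) and the polarity of $E\setminus M$ hold by the definition of $W$.

It remains to invert the Laplace transform in \eqref{markov}. Put $\overline{P}_sg(x):=\oE^xg(\oX(s))$. For non-negative $g\in C_b(E)$ this is right continuous in $s$, with Laplace transform $\oU_\alpha g(x)$. By (F4) it is measurable in $x$, so each $\overline{P}_s$ is a kernel on $(E,\B)$. Let $t\geq0$ and $A\in\mathcal{F}^0_{t+}$. Integrate \eqref{markov} at time $t+h$ over $A$ and let $h\downarrow0$. Since $\oU_\alpha g(\oX)$ is a.s. right continuous, we get for all $\alpha>0$
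\begin{align*}
\int_0^\infty e^{-\alpha s}\,\oE^x\big[g(\oX(t+s));A\big]\,ds&=\oE^x\big[\oU_\alpha g(\oX(t));A\big]\\
&=\int_0^\infty e^{-\alpha s}\,\oE^x\big[\overline{P}_sg(\oX(t));A\big]\,ds .
\end{align*}
The two integrands are right continuous in $s$, so they coincide. Thus $\oX$ is a Markov process relative to $(\mathcal{F}^0_{t+})$, with transition function $(\overline{P}_s)$. In particular, $x\mapsto\oP^x$ is measurable. Augmenting this filtration in the usual way gives (R1), so $\oX$ is a right process.

Finally, let $x\in M$ and $g\in C_b(E)$. The function $s\mapsto\E^xg(X(s))$ is right continuous and has the same Laplace transform as $s\mapsto\overline{P}_sg(x)$. So $X$ and $\oX$ have the same transition function on $M$, and hence the same law when started in $M$. \qed

\subsection{Proof of Corollary \ref{coro}}

(i) By (R2), every right process with resolvent $\ocU$ is a.s. $\tau$-right continuous. As at the end of Step 3, its transition function is then determined by $\ocU$.

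(ii) The proof of necessity is unchanged. For sufficiency, adjoin a trap $\Delta$ to $M$ and to $E$, so that $X$ becomes conservative. Set $\oU^\Delta_\alpha g(\Delta):=g(\Delta)/\alpha$ and
$$
\oU^\Delta_\alpha g:=\oU_\alpha(g|_E)+g(\Delta)\big(1/\alpha-\oU_\alpha1\big)\quad\mbox{on }E .
$$
This is an extension of the resolvent of $X$ on $M\cup\{\Delta\}$. It satisfies (H) with the cone of all non-negative $g$ on $E\cup\{\Delta\}$ such that $g|_E\in\C-\C$. Indeed, $\C-\C$ is a vector lattice which contains the constants, is mapped into itself by $\oU_\beta$, and satisfies (H)(iii). Now apply Theorem \ref{main} and regard $\Delta$ as the cemetery. \qed

\section{Appendix: right processes and path spaces}

Let $\mathcal{V}=(V_\alpha)_{\alpha>0}$ be a sub-Markovian resolvent of kernels on a Lusin measurable space $(E,\B)$, that is, on a space isomorphic to a Borel subset of a compact metric space. A measurable $u:E\to[0,\infty]$ is {\it $\alpha$-excessive} if $\sup_{\gamma>0}\gamma V_{\alpha+\gamma}u=u$. By the resolvent equation, $V_\alpha f$ is $\alpha$-excessive for $f\in bp\B$. Conversely, every $\alpha$-excessive $u$ has Hunt's approximation
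\begin{equation}\label{hunt}
V_\alpha f_k\uparrow u,\qquad f_k:=k\big(u\wedge k-kV_{\alpha+k}(u\wedge k)\big)\in bp\B .
\end{equation}
Indeed, $\gamma V_{\alpha+\gamma}(u\wedge k)\leq u\wedge k$. The resolvent equation then shows that the left side increases with $\gamma$ as well as with $k$, and that it equals $V_\alpha f_k$ for $\gamma=k$.

The {\it fine topology} is generated by the $\alpha$-excessive functions, for one (equivalently, any) $\alpha>0$. A topology on $E$ is {\it natural} if it is coarser than the fine topology, has Borel $\sigma$-algebra $\B$, and makes $E$ homeomorphic to a Borel subset of a compact metric space. We use the same notion of right process as \cite{BeCiRo20}.

\begin{defi}\label{right}
A normal Markov process on $E$ with resolvent $\mathcal{V}$ is a right process if:
\begin{enumerate}[(R1)]
\item its filtration is right continuous and augmented, i.e. equal to the intersection of its completions over all initial laws;
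\item for one (equivalently, every) $\alpha>0$, each $\alpha$-excessive function is a.s. right continuous along its paths;
\item its paths are a.s. right continuous in some natural topology.
\end{enumerate}
Here ``a.s.'' means almost surely for every starting point.
\end{defi}

\noindent
{\bf Facts from measure theory.}
\begin{enumerate}[(F1)]
\item A measurable injection of a Lusin measurable space into a Polish space is an isomorphism onto a Borel set (\cite{Ke95}, Corollary 15.2).
\item Projections of Borel subsets of a product of two Polish spaces are universally measurable (\cite{Ke95}, Theorem 21.10).
\item A vector lattice $\mathcal{L}\subset b\B$ with $1\in\mathcal{L}$ and $\sigma(\mathcal{L})=\B$ is dense in $L^1$ of any finite measure. Indeed, the sets whose indicators lie in the closure of $\mathcal{L}$ form a $\sigma$-algebra. It contains $[f>c]$ for $f\in\mathcal{L}$, because $n(f-c)^+\wedge1\uparrow1_{[f>c]}$.
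\item If $p(s,x)$ is bounded and right continuous in $s\geq0$, and its Laplace transform is measurable in $x$, then $p(s,\cdot)$ is measurable for every $s$. Indeed, $\int_0^\infty e^{-r}\varphi(r)p(r,x)\,dr$ is measurable in $x$ for $\varphi(r)=e^{-kr}$, $k\geq0$, hence for all bounded Borel $\varphi$ by the monotone class theorem. Now average $p(\cdot,x)$ over $[s,s+1/n]$ and let $n\to\infty$.
\end{enumerate}

The last lemma is classical (cf. \cite{DeMe78}, Chapter IV). Its notation is that of Subsection 2.1. We identify a path in $W$ with its restriction to $\mathbb{Q}_+$; by right continuity, the $\sigma$-algebra of $W$ is then the trace of the Borel $\sigma$-algebra of $K^{\mathbb{Q}_+}$.

\begin{lem}\label{path}
The sets $W$ and $W_u$ are universally measurable in $K^{\mathbb{Q}_+}$.
\end{lem}

\begin{proof}
For $z\in K^{\mathbb{Q}_+}$ and $t\geq0$, let $z_+(t)$ be the limit of $z(q)$ as $q\downarrow t$ through rationals $q>t$, when this limit exists. Comparing upper and lower limits in each coordinate, we see that $(t,z)\mapsto z_+(t)$ is a Borel map on a Borel set. If $z_+$ is defined at every $t$, it is right continuous. Hence $z\notin W$ exactly when $z(0)\notin E$ or, for some $t\geq0$, one of the following occurs: $z_+(t)$ does not exist; $t>0$ and $z_+(t)\notin M$; $t$ is rational and $z_+(t)\neq z(t)$. For $z\notin W_u$ there is one more possibility, namely that $u(z_+(t_i))\not\to u(z_+(t))$ for some $t$ and some sequence $t_i\downarrow t$. All these conditions are Borel in $(z,t,(t_i)_i)$, so (F2) applies to the complements of $W$ and $W_u$.
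\end{proof}

\end{document}
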